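\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,tikz-cd,microtype}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\rX}{\mathsf X}
\newcommand{\rY}{\mathsf Y}
\newcommand{\rR}{\mathsf R}
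\newcommand{\rE}{\mathsf E}
\newcommand{\rB}{\mathsf B}
\newcommand{\rs}{\mathsf s}
\newcommand{\rt}{\mathsf t}
\newcommand{\rr}{\mathsf r}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fX}{\mathfrak X}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pc}{{}^{\wedge}_{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator*{\holim}{holim}

\title{On Localization and the Sullivan Conjecture\\ for Differentiable Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a finite $p$-group $G$ act on a differentiable stack $\cM$, with quotient of finite type. We prove the generalized Sullivan conjecture in this setting: the $p$-completion of the homotopy fixed locus $\cM^{hG}$ is the space of homotopy fixed points of the $p$-completion of $\cM$. Stacks of finite type need not be separated or admit slices. They include compact separated stacks and the complex points of smooth algebraic stacks of finite type with separated schematic diagonal. We deduce a statement for tori, a description of the real points of such algebraic stacks, and Quillen's theorem on the cohomology ring. We also prove a localization theorem in real equivariant cohomology, where the relevant locus is the stabilizer-theoretic fixed locus $\cM^G$.
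\end{abstract}

\section*{Introduction}

When a compact Lie group $G$ acts on a closed manifold $M$, two classical theorems recover the fixed set from the Borel construction. For a torus, the restriction $H_G^*(M;\R)\to H^*_G(M^G;\R)$ becomes an isomorphism after localization \cite{Bor}, and its inverse is given by the formula of Atiyah--Bott and Berline--Vergne \cite{AB,BV}. For a finite $p$-group, the generalized Sullivan conjecture gives an equivalence
\[
(M^G)\pc\simeq(M\pc)^{hG}.
\]
It was proved by Carlsson, Lannes and Dwyer--Miller--Neisendorfer, following the work of Miller \cite{Car,Lan,DMN,Mil}.

On a differentiable stack $\cM$ there are two candidates for the fixed set. The \emph{stabilizer-theoretic fixed locus} $\cM^G$ consists of the objects that are locally isomorphic to their translates. The \emph{homotopy fixed locus} $\cM^{hG}$ records a coherent choice of such isomorphisms. Both come from algebraic geometry \cite{Rom,AKLPR}, and Parasporo describes their smooth structure when $\cM$ is separated \cite[Theorems~2.12 and~3.17]{Par}. This raises the question of what the two loci compute. We show that both classical theorems extend to stacks, including non-separated ones, and that they select different loci.

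Our main result concerns $\cM^{hG}$. Write $\Pi\cM$ for the homotopy type of $\cM$. If $G$ is a finite $p$-group and $[\cM/G]$ is of finite type, then the comparison map
\begin{equation}\label{eq:main}
\Pi(\cM^{hG})\pc\longrightarrow(\Pi\cM\pc)^{hG}
\end{equation}
is an equivalence (Theorem~\ref{thm:sullivan}). Finite type means that the stack has a finite stratification by gerbes, over manifolds with finite good covers, whose isotropy groups have finitely many components and form topologically locally trivial families. Every compact separated stack and every stack with a semialgebraic presentation is of finite type. We draw three consequences.
\begin{itemize}
\item For a torus $T$ acting on a compact separated stack, each compact component of $\cM^{hT}$ completes to a component of $(\Pi\cM\pc)^{hT}$ (Theorem~\ref{thm:torus}).
\item The real points of a smooth real algebraic stack of finite type with separated schematic diagonal are, after $2$-completion, the homotopy fixed points of complex conjugation (Corollary~\ref{cor:real}).
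\item The mod $p$ cohomology ring of a stack of finite type is finitely generated and satisfies Quillen's $F$-isomorphism theorem (Theorem~\ref{thm:quillen}).
\end{itemize}

Our second result concerns $\cM^G$. For a circle acting on a stack of bounded dimension that is separated, regular, or real analytic, real equivariant cohomology localizes on the pointwise fixed set. The same holds for tame torus actions with finitely many infinitesimal stabilizers (Theorem~\ref{thm:localization} and Corollary~\ref{cor:abbv}). No compactness is assumed, the isotropy groups may have infinitely many components, and the fixed set need not be closed. When it is a closed cooriented submanifold, we obtain the Atiyah--Bott--Berline--Vergne formula. Here $\cM^G$ cannot be replaced by $\cM^{hG}$ (Example~\ref{ex:KT}).

For the classifying stack of a compact Lie group, \eqref{eq:main} goes back to Dwyer--Zabrodsky and Lannes \cite{DZ,Lan}. For the quotient of a compact manifold by a compact group it follows from Lannes's results, which we use as input. Henn and Broto--Kitchloo treat groups acting on suitable finite acyclic complexes with compact isotropy \cite{Hen,BrK}. Burklund and Subramanian recently gave a new approach for finite complexes \cite{BS}. For algebraic stacks with affine stabilizers, Khan and Ravi prove Smith concentration on the image of the homotopy fixed locus \cite[Corollary~F]{KR}, whereas \eqref{eq:main} determines the locus itself. Illusie and Zheng prove finite generation for algebraic global quotients, and the $F$-isomorphism theorem for these and for Deligne--Mumford stacks with finite inertia \cite[Theorem~8.3]{IZ}. They allow singularities and positive characteristic. We work with smooth stacks but need no quotient presentation.

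Torus localization is known for Chow groups of algebraic stacks with affine stabilizers \cite{AKLPR}, and for circle actions on compact orbifolds \cite[Theorem~4.14]{JYC}. Our proof rests on the argument of Bott's vanishing theorem \cite{Bot}, whose form for \'etale groupoids is treated in \cite{CM}.

The difficulty in the non-separated case is that there are no slices and too few open substacks for a local argument. We attach one stratum at a time by deformation to the normal cone, as in the purity theorem of \cite{MV}. Along a stratum the isotropy groups can change isomorphism type. We control their homotopy fixed loci by an induction that alternates Lannes's functor with a Leray--Hirsch lemma for submersions.

Section~\ref{sec:strata} introduces stacks of finite type. Section~\ref{sec:fixed} proves the localization theorem. Section~\ref{sec:hfixed}, which is independent of it, proves \eqref{eq:main} and its consequences. Section~\ref{sec:examples} gives examples that delimit the hypotheses.

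We follow the conventions of \cite{Par}. All manifolds, including arrow manifolds, are Hausdorff and second countable. A stack is \emph{compact} if its coarse space is. For a stack $\cX$ presented by $\rX=(X_1\rightrightarrows X_0)$, the homotopy type $\Pi\cX$ is the fat realization of the nerve of $\rX$. It is Morita invariant \cite{Noo}, and $H^*(\cX)=H^*(\Pi\cX)$. We write $Y\pc$ for the Bousfield--Kan $p$-completion \cite{BK}. For a $G$-stack $\cM$, the map $\Pi[\cM/G]\to BG$ has homotopy fiber $\Pi\cM$. We put $H_G^*(\cM)=H^*([\cM/G])$, and $(\Pi\cM\pc)^{hG}$ is the space of sections of the fiberwise completion. The map \eqref{eq:main} is induced by the equivariant morphism $\cM^{hG}\to\cM$, whose source carries the trivial action.

\section{Stratifications and stacks of finite type}\label{sec:strata}

\begin{definition}
A \emph{stratification} of a Lie groupoid $\rX$ is a finite chain
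\[
X_0=Z_0\supseteq Z_1\supseteq\dots\supseteq Z_m
\]
of closed saturated subsets such that each $S_i=Z_i\setminus Z_{i+1}$, for $0\le i<m$, is an embedded submanifold. Its \emph{strata} are the stacks presented by the groupoids $\rX|_{S_i}$. It is \emph{complete} if $Z_m=\varnothing$.
\end{definition}

We impose no condition on how the strata meet. Saturated closed sets and saturated submanifolds correspond under Morita equivalence, so the notion depends only on the stack. A \emph{bundle of Lie groups} is a Lie groupoid whose source and target maps coincide. Its fibers need not be isomorphic.

\begin{definition}\label{def:finite}
A differentiable stack $\cS$ is a \emph{gerbe of finite type} if there is a morphism $\cS\to B$ to a manifold such that
\begin{enumerate}[label=(\roman*)]
\item $B$ has a finite open cover all of whose nonempty intersections are contractible;
\item every point of $B$ has an open neighborhood $U$ over which $\cS$ is presented by a bundle of Lie groups $I\to U$, which is trivial as a fibration of topological spaces and whose fibers have finitely many components.
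\end{enumerate}
A differentiable stack is \emph{of finite type} if it has a complete stratification by gerbes of finite type.
\end{definition}

A Lie groupoid is \emph{semialgebraic} if its manifolds have finite Nash atlases and its structure maps are Nash maps. Such manifolds are semialgebraically homeomorphic to semialgebraic sets \cite{Rob}. We may therefore use definable choice, Nash stratifications and Hardt's triviality theorem \cite{BCR,vdD}.

\begin{proposition}\label{prop:finite}
The following stacks are of finite type.
\begin{enumerate}[label=(\alph*)]
\item Compact separated differentiable stacks.
\item Stacks presented by semialgebraic Lie groupoids.
\end{enumerate}
\end{proposition}
\begin{proof}
For (a), cover the stack by finitely many slices $[V/L]$, with $L$ compact and $V$ an invariant ball in a representation \cite{CS}. For a point $x$ with isotropy group $L_x$, put $\tau(x)=(\dim L_x,|\pi_0L_x|)$. This function takes finitely many values, which we order lexicographically. A proper closed subgroup has a smaller value. Hence the sets $\{\tau\ge\tau_0\}$ are closed, and in a slice the locus $\{\tau=\tau(0)\}$ is $V^L\times\cB L$. We obtain a complete stratification in which each stratum satisfies (ii) over its coarse space $B$.

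The coarse space of the whole stack has a finite triangulation in which each $B$ is a union of open simplices \cite[\S7]{PPT}. Take the open stars of the barycenters of these simplices in the barycentric subdivision, and intersect them with $B$. They cover $B$. A nonempty intersection is the trace on $B$ of the open star of a simplex whose interior lies in $B$. It is star-shaped about the barycenter of that simplex, which proves (i).

For (b), definable choice gives a semialgebraic map $\pi:X_0\to\R^n$ whose fibers are the orbits. Let $Z\subseteq X_0$ be closed, saturated and semialgebraic of dimension $d\ge0$. By induction on $d$, it suffices to find a saturated semialgebraic open subset of $Z$ which is a manifold, presents a gerbe of finite type, and has complement of dimension less than $d$.

Let $S^e$ be the set of points near which $Z$ is a Nash submanifold of dimension $d$ and $\pi|_Z$ is a Nash map of constant rank $e$. These sets are semialgebraic, disjoint and open in $Z$, and the complement of their union has dimension less than $d$. They are saturated, because $\rs^{-1}Z=\rt^{-1}Z$, $\pi\rs=\pi\rt$, and $\rs,\rt$ are Nash submersions. The orbits in $S^e$ have dimension $d-e$, and $\pi(S^e)$ has dimension $e$ if it is nonempty.

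Stratify $\pi(S^e)$ by finitely many Nash cells so that over each cell $\pi$ has a Nash section $\sigma$, and the family of isotropy groups at the points $\sigma(b)$ is topologically trivial. The cells of dimension $e$ are open in $\pi(S^e)$, and the preimage of the other cells has dimension less than $d$. Over a cell $B$ of dimension $e$, the map $\pi$ is a submersion whose fibers are the orbits. Thus $\sigma(B)$ is a complete transversal, and the restriction of $\rX$ to it is a topologically trivial bundle of Lie groups. Its fibers are semialgebraic, so they have finitely many components. The union of the preimages of these cells, over all $e$, is the required subset.
\end{proof}

\begin{remark}\label{rem:algebraic}
Let $\fX$ be a smooth algebraic stack of finite type over $\C$ whose diagonal is representable by separated schemes. This includes every such stack with affine diagonal. An affine smooth atlas gives a semialgebraic presentation of $\fX(\C)$. The same applies to the quotient by an algebraic action of a finite group. If $\fX$ is defined over $\R$, it applies to the quotient by complex conjugation. All these stacks are therefore of finite type.
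\end{remark}

\section{Localization on the fixed locus}\label{sec:fixed}

In this section $G$ is compact and connected, and cohomology has real coefficients. We identify $H^*(BG)$ with the invariant polynomials on $\fg$.

\subsection{Tame actions}

Present $[\cM/G]\to\cB G$ by a homomorphism of Lie groupoids $\rr:\rY\to\rB G$. For $x\in Y_0$, let $\widehat G_x$ be the isotropy group in $\rY$, and let $\fg_x\subseteq\fg$ be the image of its Lie algebra. Since $G$ is connected, the pointwise fixed set of \cite[Lemma~2.10]{Par} is
\[
F=\{x\in Y_0\mid\fg_x=\fg\}.
\]
We write $H_G^*(F)$ for the sheaf cohomology of the nerve of the topological groupoid $\rY|_F$, and $H_G^*(\cM,F)$ for the relative groups. Under the hypotheses of \cite[Theorem~2.12]{Par}, we have $H^*_G(F)=H_G^*(\cM^G)$.

\begin{definition}
The action is \emph{tame} if $\rY$ has a stratification with $Z_m\subseteq F$ such that the $S_i$ have bounded dimension and both $\dim\widehat G_x$ and $\dim\fg_x$ are locally constant on each $S_i$.
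\end{definition}

\begin{proposition}\label{prop:tame}
Suppose that $Y_1$ has bounded dimension. The action is tame in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $\cM$ is separated.
\item $\rY$ and $\rr$ are real analytic.
\item $\cM$ is regular, for example \'etale, and $G=\Sone$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (a), stratify by $\dim\widehat G_x$. In a slice $[V/L]$ over $\cB G$, as in \cite[Lemma~1.16]{Par}, the stratum through the origin is $V^{L^0}$. The subalgebra $\fg_x$ is constant on it.

For (b), the two dimensions are determined by ranks of analytic bundle maps. Let $Z$ be closed, saturated and subanalytic of dimension $d$. Consider the points near which $Z$ is an analytic submanifold of dimension $d$ on which both functions are constant. They form a saturated open subset of $Z$, and its complement is closed and subanalytic of smaller dimension \cite[\S7]{BM}. Repeat with this complement.

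For (c), the difference $\dim\widehat G_x-\dim\fg_x$ is the isotropy dimension of $\cM$, which is locally constant. Since $\dim\widehat G_x$ is upper semicontinuous, $F$ is closed. Take $Z_1=F$.
\end{proof}

\subsection{The localization theorem}

\begin{lemma}[Vanishing on a regular stratum]\label{lem:bott}
Let $\rr:\mathsf S\to\rB G$ be a homomorphism from a regular Lie groupoid whose orbits have codimension at most $q$. If $f\in H^*(BG)$ vanishes on every $\fg_x$, then $f^{q+1}$ pulls back to zero in the cohomology of $\mathsf S$.
\end{lemma}
\begin{proof}
Pull $\mathsf S$ back to a countable disjoint union of discs that are complementary to the orbits and meet all of them. This is a Morita equivalence. We may thus assume that the orbits are discrete and $\dim S_0\le q$.

On the $k$th level $S_k$ of the nerve, let $v:S_k\to S_0$ be the first vertex. Let $\gamma_i$ be the arrow from that vertex to the $i$th one, and put $g_i=\rr(\gamma_i)$. Dupont's simplicial connection \cite{Dup} is given on $\Delta^k\times S_k$ by
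\[
\theta=\sum_{i=0}^k t_i\,g_i^{-1}dg_i.
\]
If $\Omega$ is its curvature, the simplicial form $f(\Omega)^j$ represents the pullback of $f^j$.

Let $\Lambda$ be a component of $v^{-1}(x)$. Since the orbits are discrete, every vertex is constant on $\Lambda$. Each $\gamma_i$ therefore stays in one coset $\gamma\widehat G_x$. It follows that $\theta$, and hence $\Omega$, takes values in the subalgebra $\fg_x$ on $\Delta^k\times\Lambda$. So $f(\Omega)$ restricts to zero on the fibers of the submersion $\Delta^k\times S_k\to S_0$. It then lies in the ideal generated by the pullbacks of $1$-forms on $S_0$, and the $(q+1)$st power of this ideal is zero.
\end{proof}

\begin{theorem}[Localization]\label{thm:localization}
Let the action of $G$ on $\cM$ be tame. Let $q_i$ be the largest codimension of an orbit in $S_i$, and put $n=\sum_{i<m}(q_i+1)$. If $f\in H^*(BG)$ is homogeneous and vanishes on $\fg_x$ for every $x\notin F$, then
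\[
f^n\cdot H_G^*(\cM,F)=0.
\]
If $F$ is closed, $f^n$ also annihilates $H_G^*(\cM\setminus F)$.
\end{theorem}
\begin{proof}
We work with sheaves on the nerve $Y_\bullet$. Let $j$ be the inclusion of the nerve of $\rY|_F$, and let $\cK$ be the fiber of $\R\to Rj_*\R$. Then $H^*(Y_\bullet;\cK)=H_G^*(\cM,F)$. For the inclusion of any subspace, $j^*$ is exact and $j^*j_*=\mathrm{id}$. Hence $j^*\cK=0$, even if $F$ is not closed.

The set $S_i\setminus F$ is a union of components of $S_i$. Let $j_i$ be the inclusion of the corresponding nerve. The open complements of the $Z_i$ give a finite filtration of $\cK$. Since $\cK$ vanishes on $F\supseteq Z_m$, its graded pieces are the complexes $(j_i)_!\,j_i^*\cK$. By the projection formula, $f$ acts on such a piece through its restriction to $\rY|_{S_i\setminus F}$. By Lemma~\ref{lem:bott}, $f^{q_i+1}$ acts as zero. The long exact sequences of the filtration show that $f^n$ annihilates $H^*(Y_\bullet;\cK)$. For the last assertion, filter the constant sheaf on the complement of $F$ in the same way.
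\end{proof}

\begin{corollary}[The localization formula]\label{cor:abbv}
Let a torus $G$ act tamely on $\cM$, and suppose that only finitely many subspaces $\fg_x$ occur. There is a nonzero $f\in H^*(BG)$ such that restriction is an isomorphism
\[
i^*:H_G^*(\cM)[f^{-1}]\longrightarrow H_G^*(F)[f^{-1}].
\]
If $F$ is a closed submanifold with equivariantly oriented normal bundle $\nu$, then the equivariant Euler class $e(\nu)$ is invertible in the target, and for every class $\alpha$
\[
\alpha=i_*\!\left(\frac{i^*\alpha}{e(\nu)}\right).
\]
\end{corollary}
\begin{proof}
For each proper subspace $\fg_x$ choose a nonzero linear form vanishing on it, and let $f$ be their product. Theorem~\ref{thm:localization} gives the first assertion. It also gives $H_G^*(\cM\setminus F)[f^{-1}]=0$ when $F$ is closed, so the Gysin map $i_*$ becomes an isomorphism. Since $i^*i_*$ is multiplication by $e(\nu)$, the remaining assertions follow.
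\end{proof}

\begin{remark}
The finiteness of the set of subspaces is automatic for the circle. It also holds for compact separated stacks, since finitely many slices cover. In the analytic case with $\dim Y_0=d$, the proof of Proposition~\ref{prop:tame} gives $n\le\binom{d+2}{2}$. We do not know whether Theorem~\ref{thm:localization} holds, for some exponent, without tameness.
\end{remark}

\section{Homotopy type of the homotopy fixed locus}\label{sec:hfixed}

In this section cohomology has coefficients in $\Fp$, and $P$ is a finite $p$-group. For a finite group $Q$ we write $\cX^{\cB Q}=\underline{\Hom}(\cB Q,\cX)$. For a Lie group $L$ acting on a manifold $M$, we have \cite[Remark~3.16]{Par}
\begin{equation}\label{eq:sectors}
[M/L]^{\cB Q}\simeq\coprod_{[\rho]\in\hom(Q,L)/L}[M^\rho/C_L(\rho)].
\end{equation}

\subsection{An equivariant model}

The following construction is coinduction of an atlas, as used for algebraic fixed point stacks in \cite{Rom}. Let $\rE P$ be the pair groupoid on the set $P$, with the free $P$-action by right translation. For a Lie groupoid $\rX$, put
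\[
A_k(\rX)=\Fun(\rE P\times[k],\rX),\qquad \Pi_P\rX=\|A_\bullet(\rX)\|.
\]
Thus $A_\bullet(\rX)$ is the nerve of the functor groupoid $\rX^{\rE P}$, and its fat realization $\Pi_P\rX$ is a $P$-space.

\begin{lemma}\label{lem:model}
Let $\rX$ present $\cX$, and write $A_k=A_k(\rX)$.
\begin{enumerate}[label=(\alph*)]
\item $A_k$ is a smooth $P$-manifold. Evaluation at any object is a submersion $A_k\to X_0$.
\item For $Q\le P$, the fixed simplicial manifold $A^Q_\bullet$ is the nerve of a Lie groupoid presenting $\cX^{\cB Q}$. In particular $(\Pi_P\rX)^Q\simeq\Pi(\cX^{\cB Q})$.
\item $\Pi_P\rX$ is connected to $\Pi\cX$, with the trivial action, by $P$-maps which are equivalences of underlying spaces. The map $(\Pi_P\rX)^P\to(\Pi_P\rX)^{hP}$ corresponds to the map $\Pi(\cX^{\cB P})\to\Map(BP,\Pi\cX)$ adjoint to evaluation.
\end{enumerate}
\end{lemma}
\begin{proof}
A functor from $\rE P\times[k]$ to a groupoid is freely determined by its values on a spanning tree. So $A_k$ is an iterated fiber product of copies of $X_1$ along source and target maps. This proves (a).

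The fixed set of a smooth action of a finite group is a manifold. A $Q$-invariant functor on $\rE P$ is a functor on $\rE P/Q$, a groupoid with object set $P/Q$ which is equivalent to $\rB Q$. The source map $A_1^Q\to A_0^Q$ is a base change of $X_1^{P/Q}\to X_0^{P/Q}$, so we have a Lie groupoid. A morphism $T\times\cB Q\to\cX$ is an object of $\cX(T)$ with an action of $Q$. Locally on $T$ the object lifts to $X_0$, and the action becomes a smooth family of functors $\rB Q\to\rX$. Isomorphisms become smooth families of natural transformations. This proves (b).

For (c), use the projection $\rE P\times\rX^{\rE P}\to\rX^{\rE P}$ and the $P$-invariant evaluation functor $\rE P\times\rX^{\rE P}\to\rX$. Both are equivalences. On $\rE P\times\rX^{\rB P}$ the second descends to evaluation on $\rB P\times\rX^{\rB P}$.
\end{proof}

We must therefore prove the Sullivan conjecture for the $P$-space $\Pi_P\rX$. This space is infinite-dimensional, and its cohomology is generally unbounded.

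\subsection{Lannes's functor}

Let $C$ be cyclic of order $p$. Consider unstable modules over the Steenrod algebra with a compatible action of $H^*(BC)$. The functor $\Fix$, from these to unstable modules, is left adjoint to $H^*(BC)\otimes-$. For a $C$-space $Y$, restriction to the fixed set has an adjoint
\[
\lambda_Y:\Fix H_C^*(Y)\longrightarrow H^*(Y^C),
\]
and likewise for pairs. We use three results of Lannes.
\begin{enumerate}[label=(L\arabic*)]
\item $\Fix$ is exact and commutes with suspension \cite[\S4.6]{Lan}.
\item If $H^*(Y)$ and $H^*(Y^C)$ are finite in each degree and $\lambda_Y$ is an isomorphism, then $(Y^C)\pc\to(Y\pc)^{hC}$ is an equivalence \cite[\S\S3.3 and~4.3]{Lan}.
\item Let $K\to C$ be a homomorphism from a compact Lie group, with kernel $K_0$, and let $M$ be a compact $K$-manifold. The natural map
\[
\Fix H_K^*(M)\longrightarrow\prod_{[\sigma]}H^*_{C_{K_0}(\sigma)}(M^\sigma)
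\]
is an isomorphism. The product runs over the $K_0$-conjugacy classes of splittings $\sigma:C\to K$.
\end{enumerate}
For $M=\pt$, statement (L3) is the part lying over $\mathrm{id}_C$ of the formula $T_CH^*(BK)\cong\prod_{[\rho]}H^*(BC_K(\rho))$ \cite[\S\S3.4 and~4.5]{Lan}. Applied to closed subgroups, this gives the case of an orbit. The general case follows from (L1) by induction over equivariant cells; see also \cite{Hen}.

\begin{definition}
A pair of $P$-spaces $(Y,Y')$ is \emph{admissible} if $H^*(Y^Q,Y'^Q)$ is finite in each degree for every $Q\le P$, and
\[
\lambda:\Fix H^*_{Q/N}(Y^N,Y'^N)\longrightarrow H^*(Y^Q,Y'^Q)
\]
is an isomorphism whenever $N\lhd Q\le P$ and $[Q:N]=p$. A $P$-space $Y$ is admissible if $(Y,\varnothing)$ is. A Lie groupoid $\rX$ is admissible if $\Pi_P\rX$ is.
\end{definition}

\begin{lemma}\label{lem:formal}
\leavevmode
\begin{enumerate}[label=(\alph*)]
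\item If a map of pairs induces isomorphisms on the cohomology of all fixed sets, one pair is admissible if and only if the other is. In particular, admissibility of groupoids is Morita invariant.
\item If two of $Y$, $Y'$ and $(Y,Y')$ are admissible, so is the third.
\item If $Y_1,Y_2\subseteq Y$ are open and invariant, and $Y_1$, $Y_2$, $Y_1\cap Y_2$ are admissible, then $Y_1\cup Y_2$ is admissible.
\item If $Y$ is admissible, then $(Y^P)\pc\to(Y\pc)^{hP}$ is an equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
A map as in (a) also induces isomorphisms on the Borel cohomology groups $H^*_{Q/N}$. Morita maps have this property by Lemma~\ref{lem:model}(b). Part (b) follows from (L1) and the five lemma. Part (c) follows from (a), (b) and excision.

For (d), argue by induction on $|P|$. Choose a normal subgroup $N$ of index $p$. The map $(Y^N)\pc\to(Y\pc)^{hN}$ is $P/N$-equivariant, and it is an equivalence by induction. Applying (L2) to $Y^N$ gives
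\[
(Y^P)\pc\simeq\bigl((Y^N)\pc\bigr)^{h(P/N)}\simeq\bigl((Y\pc)^{hN}\bigr)^{h(P/N)}\simeq(Y\pc)^{hP}.\qedhere
\]
\end{proof}

The next lemma replaces local triviality for submersions that are not proper. Given a simplicial manifold $Y_\bullet$ over a manifold $B$, write $Y_U$ and $Y_b$ for the realizations of its parts over an open set $U$ and a point $b$.

\begin{lemma}[Leray--Hirsch for submersions]\label{lem:LH}
Suppose that each $Y_k\to B$ is a submersion and each $H^*(Y_b)$ is finite in every degree. Suppose that $B$ is covered by open sets $U$ admitting a graded linear map $J^*\to H^*(Y_U)$ whose composite with restriction to $H^*(Y_b)$ is an isomorphism for all $b\in U$. Then
\[
H^*(Y_W)\longrightarrow H^*(Y_b)
\]
is an isomorphism for every contractible open set $W$ and every $b\in W$.
\end{lemma}
\begin{proof}
For a submersion $q$, the functor $q^*$ on derived categories of sheaves has the left adjoint $q_\sharp=Rq_!(-\otimes q^!\Fp)$, which commutes with base change \cite[Chapter~III]{KS}. Let $\cK$ be the homotopy colimit, over the face maps, of the complexes $(q_k)_\sharp\Fp$, where $q_k:Y_k\to B$. Its stalk at $b$ computes $H_*(Y_b)$, and $R\!\Hom(\cK|_U,\Fp)$ computes $H^*(Y_U)$.

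A class in $H^t(Y_U)$ therefore defines a map from the homology sheaf $\mathcal H_t(\cK)|_U$ to $\Fp$. On stalks it is evaluation of the restricted class. By hypothesis, the classes coming from $J^t$ identify $\mathcal H_t(\cK)|_U$ with the constant sheaf dual to $J^t$. So the homology sheaves of $\cK$ are locally constant of finite rank, and they vanish for $t<0$. For contractible $W$, the spectral sequence
\[
H^s\bigl(W;\mathcal H_t(\cK)^\vee\bigr)\Longrightarrow H^{s+t}(Y_W)
\]
is concentrated in $s=0$, where it equals $H^t(Y_b)$.
\end{proof}

\subsection{Stacks of finite type}

\begin{theorem}\label{thm:mapping}
Let $\cX$ be a differentiable stack of finite type and $P$ a finite $p$-group. Then $H^*(\cX^{\cB P})$ is finite in each degree, and evaluation induces an equivalence
\[
\Pi(\cX^{\cB P})\pc\longrightarrow\Map(BP,\Pi\cX\pc).
\]
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:model} and~\ref{lem:formal}(d), it suffices to show that a presentation of $\cX$ is admissible.

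\smallskip
\emph{1. Compact quotients.}
Let $\rX=K\ltimes M$ with $K$ and $M$ compact. For $N\le P$, the groupoid of functors $\rE P/N\to\rX$ is an action groupoid $K^{P/N}\ltimes M_N$, where $M_N=A_0^N$ is a compact manifold. Its cohomology is finite in each degree.

Let $N\lhd Q$ have index $p$, and put $C=Q/N$. This group acts on $M_N$ and permutes the factors of $K^{P/N}$. The Borel construction of the $C$-space $(\Pi_P\rX)^N$ is that of the action of $K^{P/N}\rtimes C$ on $M_N$. Since $C$ acts freely on $P/N$, Shapiro's lemma shows that every splitting of $K^{P/N}\rtimes C\to C$ is conjugate to the standard one. Its centralizer in the kernel is $K^{P/Q}$, and its fixed set is $M_Q$. The map in (L3) is therefore $\lambda$, and $\rX$ is admissible.

\smallskip
\emph{2. Groups with finitely many components.}
Let $L$ be a Lie group with finitely many components. Let $M$ be a finite-dimensional representation of $L$, or the complement of the origin in one. Choose a maximal compact subgroup $K$. Every compact subgroup of $L$ has a contractible fixed set in $L/K$ \cite{Abe}. Since $[M/K]\simeq[(M\times L/K)/L]$, formula \eqref{eq:sectors} shows that
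\[
\Pi_P(K\ltimes M)\longrightarrow\Pi_P(L\ltimes M)
\]
is an equivalence on all fixed sets. Moreover $M$ retracts $K$-equivariantly onto a point or a possibly empty sphere. By \eqref{eq:sectors}, this retraction also preserves the homotopy types of all fixed sets. Step~1 shows that $L\ltimes M$ is admissible.

\smallskip
\emph{3. Gerbes.}
Let $\cS\to B$ be a gerbe of finite type. Let $\cR$ be a vector bundle over $\cS$, or the complement of the zero section in one. Choose a presentation $\rR$ and put $Y=\Pi_P\rR$. The map $R_0\to B$ is a submersion and is constant on orbits. Hence $A_k(\rR)\to B$ is a $P$-invariant submersion. Averaging tangent vectors shows that each $A_k(\rR)^Q\to B$ is a submersion as well. The fiber $Y_b$ is $\Pi_P$ of a groupoid Morita equivalent to one in Step~2, so it is admissible.

We prove by induction on $|Q|$ that
\begin{equation}\label{eq:constant}
H^*(Y_W^Q)\xrightarrow{\ \cong\ }H^*(Y_b^Q)
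\qquad\text{for all contractible open }W\subseteq B\text{ and }b\in W.
\end{equation}
Over a small ball $U$, the stack $\cR$ is presented by an action of the bundle $I$ of Definition~\ref{def:finite} on a trivial fibration $U\times M$. Each level of the nerve of this groupoid is a topologically trivial fibration over $U$. Thus $Y_b\to Y_U$ is an equivalence for all $b\in U$, and Lemma~\ref{lem:LH} gives \eqref{eq:constant} for $Q=1$.

Now let $N\lhd Q$ have index $p$, put $C=Q/N$, and consider
\[
\begin{tikzcd}
\Fix H_C^*(Y_W^N)\arrow[r,"\lambda"]\arrow[d] & H^*(Y_W^Q)\arrow[d]\\
\Fix H_C^*(Y_b^N)\arrow[r,"\lambda"] & H^*(Y_b^Q).
\end{tikzcd}
\]
The left map is an isomorphism by \eqref{eq:constant} for $N$. The bottom map is an isomorphism because $Y_b$ is admissible. This holds for every $b\in W$, and the top map does not depend on $b$. So Lemma~\ref{lem:LH} applies to $A_\bullet(\rR)^Q$, with $J^*=\Fix H_C^*(Y^N_W)$. It shows that the right map is an isomorphism, which proves \eqref{eq:constant} for $Q$.

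By \eqref{eq:constant} and Lemma~\ref{lem:formal}(a), $Y_W$ is admissible for every contractible $W$. Induction on the size of the finite cover in Definition~\ref{def:finite}(i), using Lemma~\ref{lem:formal}(c), shows that $\rR$ is admissible.

\smallskip
\emph{4. Attaching a stratum.}
Let $\rX$ be any Lie groupoid and $S\subseteq X_0$ a closed saturated submanifold, with complement $U$. The groupoid $\rX|_S$ acts on the normal bundle of $S$. Let $\nu$ be the action groupoid, and let $\nu^\times$ be its restriction to the nonzero vectors. We claim that $(\Pi_P\rX,\Pi_P(\rX|_U))$ is admissible if and only if $(\Pi_P\nu,\Pi_P\nu^\times)$ is.

Write $A_k=A_k(\rX)$ and $\Sigma_k=A_k(\rX|_S)$. By saturation, $\Sigma_k$ is the preimage of $S$ under any evaluation map. By Lemma~\ref{lem:model}(a), it is a closed invariant submanifold, and its complement is $A_k(\rX|_U)$. The composite of a simplicial operator with an evaluation map is again an evaluation map. Hence every operator $A_k\to A_l$ is transverse to $\Sigma_l$, with preimage $\Sigma_k$.

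Let $D_k\to\R$ be the deformation of $A_k$ to the normal bundle of $\Sigma_k$. By functoriality, $D_\bullet$ is a simplicial $P$-manifold. It contains $\Sigma_\bullet\times\R$ as a closed submanifold, and by transversality the complement $D_\bullet^\times$ is also simplicial. The fiber of $(D_k,D_k^\times)$ over $1$ is $(A_k,A_k(\rX|_U))$. Normal bundles commute with the fiber products defining $A_k$, so the fiber over $0$ is $(A_k(\nu),A_k(\nu^\times))$.

For each $k$, choose a $P$-invariant tubular neighborhood of $\Sigma_k$. It identifies an invariant open neighborhood of $\Sigma_k\times\R$ in $D_k$ with $A_k(\nu)\times\R$, over $\R$. By excision, the inclusions of both fibers induce isomorphisms on $H^*(D_k^Q,(D_k^\times)^Q)$ for all $Q\le P$. The tubular neighborhoods need not be compatible as $k$ varies, since the inclusions themselves are simplicial. The skeletal spectral sequence gives the same isomorphisms after realization. The claim follows from Lemma~\ref{lem:formal}(a).

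\smallskip
\emph{5. Induction over the strata.}
Choose a complete stratification of a presentation $\rX$ of $\cX$ by gerbes of finite type, and put $U_i=X_0\setminus Z_i$. Then $U_0=\varnothing$, $U_m=X_0$, and $S_i$ is a closed submanifold of $U_{i+1}$ with complement $U_i$. The corresponding groupoids $\nu$ and $\nu^\times$ are admissible by Step~3. By Step~4 and Lemma~\ref{lem:formal}(b), admissibility of $\rX|_{U_i}$ implies that of $\rX|_{U_{i+1}}$. Hence $\rX$ is admissible.
\end{proof}

\begin{theorem}[The Sullivan conjecture for stacks]\label{thm:sullivan}
Let a finite $p$-group $G$ act on a differentiable stack $\cM$, and suppose that $[\cM/G]$ is of finite type. Then $\cM^{hG}$ is differentiable, and
\[
\Pi(\cM^{hG})\pc\longrightarrow(\Pi\cM\pc)^{hG}
\]
is an equivalence. This applies to every action of $G$ on a compact separated stack, and to every algebraic action on a stack as in Remark~\ref{rem:algebraic}.
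\end{theorem}
\begin{proof}
Put $\cN=[\cM/G]$. By \cite[Proposition~3.12]{Par}, $\cM^{hG}$ is the fiber of $\cN^{\cB G}\to(\cB G)^{\cB G}$ over the identity. The target is a finite groupoid whose automorphism groups are $p$-groups. So $\cM^{hG}$ is a finite covering of an open and closed substack of $\cN^{\cB G}$. It is differentiable by Lemma~\ref{lem:model}, and its homotopy type is the corresponding homotopy fiber.

Theorem~\ref{thm:mapping} gives an equivalence
\[
\Pi(\cN^{\cB G})\pc\longrightarrow\Map(BG,\Pi\cN\pc)
\]
over $\Map(BG,BG)$. A finite $p$-group acts nilpotently on every $\Fp$-vector space. By the fiber lemma \cite[II.5.1]{BK}, applied to each component, completion therefore preserves homotopy fibers of maps to classifying spaces of finite $p$-groups. Thus the fiber of the left side over the identity is $\Pi(\cM^{hG})\pc$. For the same reason, $\Pi\cN\pc\to BG$ is the fiberwise completion of $\Pi\cN\to BG$. The fiber of the right side is its space of sections.

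The last assertion follows from Proposition~\ref{prop:finite}, Remark~\ref{rem:algebraic} and \cite[Proposition~1.15]{Par}.
\end{proof}

\begin{corollary}
In the setting of Theorem~\ref{thm:sullivan}, if $\Pi[\cM/G]\to BG$ has a section, then $\cM^{hG}$ is nonempty. An equivariant morphism between two such stacks which is an isomorphism on mod $p$ cohomology induces an isomorphism on the mod $p$ cohomology of their homotopy fixed loci.
\end{corollary}
\begin{proof}
Completion preserves $\pi_0$. A map is a mod $p$ cohomology isomorphism if and only if its completion is an equivalence \cite[I.5.5]{BK}.
\end{proof}

For a real algebraic stack $\fX$, Galois descent identifies the points of $\fX(\C)^{h\Z/2}$ with the real points of $\fX$. We denote this differentiable stack by $\fX(\R)$. Theorem~\ref{thm:sullivan} and Remark~\ref{rem:algebraic} give the following statement. For varieties, its assertion on $\pi_0$ is the homotopical form of the real section conjecture; see \cite{Wic}.

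\begin{corollary}[Real points]\label{cor:real}
Let $\fX$ be a smooth algebraic stack of finite type over $\R$ whose diagonal is representable by separated schemes. Then
\[
\Pi\fX(\R)^\wedge_2\simeq\bigl(\Pi\fX(\C)^\wedge_2\bigr)^{h\Z/2}.
\]
In particular, the components of $\fX(\R)$ correspond bijectively to those of the homotopy fixed point space.
\end{corollary}

\subsection{Torus actions}

For a torus $T$, let $T_k$ be the subgroup of elements whose order divides $p^k$, and put $T_\infty=\bigcup_kT_k$.

\begin{theorem}\label{thm:torus}
Let $T$ act on a compact separated stack $\cM$. Then
\[
(\Pi\cM\pc)^{hT}\simeq\holim_k\,\Pi(\cM^{hT_k})\pc.
\]
If $\cF\subseteq\cM^{hT}$ is a compact open substack, then $\Pi\cF\pc\to(\Pi\cM\pc)^{hT}$ is an equivalence onto a union of components.
\end{theorem}
\begin{proof}
\emph{1. Discrete approximation.}
The homotopy fiber of $BT_\infty\to BT$ is $B(\Z[1/p]^r)$, where $r=\dim T$, and it is $\Fp$-acyclic. The space of maps from an $\Fp$-acyclic space to $Y\pc$ is equivalent to $Y\pc$. Hence a fibration over $BT$ with fiber $Y\pc$ has the same space of sections as its pullback to $BT_\infty$. Since $BT_\infty$ is the homotopy colimit of the $BT_k$, the first assertion follows from Theorem~\ref{thm:sullivan}.

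\smallskip
\emph{2. Stabilization.}
By \cite[Theorem~3.17]{Par}, $\cM^{hT}$ is separated, so $\cF$ is also closed. The same theorem covers the image of $\cF$ in $\cM$ by finitely many invariant slices $\cW=[V/H]$. On each, the action comes from a compact extension $L$ of $T$ by $H$, and $\cW^{hT}$ is the disjoint union of the connected sectors $[V^\sigma/C_H(\sigma)]$ indexed by classes of splittings $\sigma$. Each sector lies in $\cF$ or is disjoint from it. Only finitely many lie in $\cF$, because their origins form a closed discrete subset of its compact coarse space.

The subgroup $T_\infty$ is dense in $T$. By the descending chain condition on linear subspaces and on closed subgroups, for large $k$ we have
\[
V^{\sigma|_{T_k}}=V^\sigma,\qquad C_H(\sigma|_{T_k})=C_H(\sigma)
\]
for each of these $\sigma$. Non-conjugate splittings also have non-conjugate restrictions to $T_k$ for large $k$. Otherwise the sets of conjugating elements would form a decreasing sequence of nonempty compact sets, and a common element would conjugate the splittings.

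By \cite[Theorem~3.14]{Par}, it follows that $\cF\to\cM^{hT_k}$ is an open embedding for large $k$. Its image is compact, hence closed. These images form a constant subtower consisting of unions of components. Its homotopy limit $\Pi\cF\pc$ is a union of components of the full homotopy limit.
\end{proof}

\begin{remark}
For a compact orbifold, $\cM^{hT}$ is compact \cite[Corollary~2.13 and Remark~3.20]{Par}, and one can take $\cF=\cM^{hT}$. For an action on $[M/K]$ induced by an extension, with $M$ and $K$ compact, every component is compact \cite[Theorem~3.14]{Par}.
\end{remark}

\subsection{The cohomology ring}

Consider pairs $(E,\varphi)$, where $E$ is an elementary abelian $p$-group and $\varphi\in\pi_0(\cX^{\cB E})$. A morphism $(E',\varphi')\to(E,\varphi)$ is a homomorphism $E'\to E$ that pulls $\varphi$ back to $\varphi'$. A map of graded algebras is an \emph{$F$-isomorphism} if every homogeneous element of its kernel is nilpotent and every homogeneous element of its target has a $p^j$th power in the image.

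\begin{theorem}\label{thm:quillen}
Let $\cX$ be a differentiable stack of finite type. Then $H^*(\cX)$ is a finitely generated $\Fp$-algebra, and restriction
\[
H^*(\cX)\longrightarrow\lim_{(E,\varphi)}H^*(BE)
\]
is an $F$-isomorphism.
\end{theorem}
\begin{proof}
\emph{1. The $F$-isomorphism.}
If $H^*(Y)$ is finite in each degree, then $[BE,Y\pc]$ is the set of maps of unstable algebras $H^*(Y)\to H^*(BE)$ \cite[\S3.1]{Lan}. By Theorem~\ref{thm:mapping}, for $Y=\Pi\cX$ this is the finite set $\pi_0(\cX^{\cB E})$. An unstable algebra with finitely many maps to each $H^*(BE)$ is $F$-isomorphic to the limit over those maps \cite[Part~II]{HLS}. This proves the second assertion.

\smallskip
\emph{2. Global classes.}
For a cyclic group $P$ of order $p$, the constant functors form a closed submanifold $X_0\subseteq A_0(\rX)$, because $X_1$ is Hausdorff. Its normal representation at $x$ is $\mathfrak a_x\otimes(\R[P]/\R)$, where $\mathfrak a_x$ is the fiber of the Lie algebroid. This representation has no invariant vector, so $X_0$ is also open in $A_0(\rX)^P$. Consequently the kernel of a homomorphism from $E$ to an isotropy group depends only on its component $\varphi$.

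By \eqref{eq:constant} in degree zero, the $p$-rank of the isotropy groups of a stratum is constant over each member of its finite cover. So these ranks are bounded by some $n$. Let $\varrho_\varphi$ be the multiple of the complex regular representation of $E/\ker\varphi$ that has dimension $p^n$. These representations are compatible with the morphisms of pairs, and their Chern classes define elements of the limit. By Step~1, powers of these finitely many elements lift to $H^*(\cX)$. Let $R$ be the Noetherian subalgebra that the lifts generate. This use of regular representations is in the spirit of \cite{Qui,BrK}.

\smallskip
\emph{3. Finiteness.}
Let $K$ be a maximal compact subgroup of an isotropy group. For an elementary abelian $E\le K$ the representation $\varrho_\varphi$ is faithful, so $H^*(BE)$ is a finite $R$-module. By \cite{Qui}, $H^*(BK)$ is Noetherian and maps with nilpotent kernel to a finite product of such $H^*(BE)$. Hence $H^*(BK)$ is a finite $R$-module. By the Serre spectral sequence, so is the $K$-equivariant cohomology of a representation sphere.

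Steps~2--5 in the proof of Theorem~\ref{thm:mapping}, with $P$ trivial, build $H^*(\cX)$ from these modules by finitely many isomorphisms and long exact sequences. All of them are $R$-linear. For Step~4 this holds because the canonical map $D_\bullet\to A_\bullet$ is the identity over $1$ and the bundle projection over $0$. Thus $H^*(\cX)$ is a finite $R$-module.
\end{proof}

\section{Examples}\label{sec:examples}

In these examples we specify a circle action by a morphism $\cN\to\cB\Sone$ and put $\cM=\cN\times_{\cB\Sone}\pt$. We write $u$ for the generator of $H^2(B\Sone)$.

\begin{example}[A circle degenerating to a line]
Let $I\to\R$ be the quotient of the trivial bundle of groups $\R\times\R$ whose fibers are $I_x=\R/x^{-1}\Z$ for $x\ne0$ and $I_0=\R$. It is a Hausdorff analytic Lie groupoid. The stack $\cN$ that it presents is of finite type, with strata $\{x\neq0\}$ and $\{0\}$. There is no slice at the origin, since the nearby isotropy groups do not embed in $I_0$.

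The mapping stack $\cN^{\cB\Z/p}$ is the disjoint union of $\cN$ and $2(p-1)$ copies of $\R\times\cB\Sone$. The images of these copies in $\cN$ are not closed. Theorem~\ref{thm:mapping} still applies, and shows that $\Map(B\Z/p,\Pi\cN\pc)$ has $2p-1$ components.

The homomorphism $\rr(x,s)=e^{2\pi ixs}$ defines a circle action whose pointwise fixed set is the open set $\{x\ne0\}$. Corollary~\ref{cor:abbv} gives
\[
H^*_{\Sone}(\cM;\R)[u^{-1}]\cong\R[u^{\pm1}]\times\R[u^{\pm1}].
\]
\end{example}

\begin{example}[The two loci are not interchangeable]\label{ex:KT}
The Kan--Thurston theorem, in the form of \cite{Mau}, gives a countable torsion-free group $\Gamma$ and a homology isomorphism $B\Gamma\to\C\mathbb P^\infty$. Let $\widetilde\Gamma$ be the central extension of $\Gamma$ by $\Z$ classified by the generator of $H^2(\Gamma;\Z)$. The Gysin sequence shows that $\widetilde\Gamma$ is acyclic. The Lie group $L=(\widetilde\Gamma\times\R)/\Z$ is an extension of $\Sone$ by $\widetilde\Gamma$, and it defines a circle action on the \'etale stack $\cM=\cB\widetilde\Gamma$.

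We have $\cM^{\Sone}=\cM$ and $H^*_{\Sone}(\cM;\R)=\R[u]$. On the other hand, $L$ is an extension of $\Gamma$ by $\R$, so it is torsion-free. Hence $\cM^{hG}$ is empty for every nontrivial closed subgroup $G\le\Sone$. Thus Corollary~\ref{cor:abbv} fails with $\cM^{h\Sone}$ in place of $\cM^{\Sone}$. Since $\Pi\cM\pc$ is contractible, Theorem~\ref{thm:sullivan} also fails for $G=\Z/p$ without the finite type hypothesis.
\end{example}

\begin{example}[Torsion coefficients]
The inclusion $\Q/\Z\to\Sone$ defines a circle action on the \'etale stack $\cM=[\Sone/(\Q/\Z)]$. It has no fixed points, but $H^*_{\Sone}(\cM;\Fp)=\Fp[u]$. So Theorem~\ref{thm:localization} fails with integral or mod $p$ coefficients. The same phenomenon occurs for Bott's vanishing theorem \cite{BH}.
\end{example}

\begin{example}[Groups that are not finite $p$-groups]
Let $T=\Sone$ act trivially on $\cM=\cB\Sone$. The components of $\cM^{hT}$ are indexed by $\Z$. By Theorem~\ref{thm:torus}, those of $(\Pi\cM\pc)^{hT}$ are indexed by $\lim_k\Hom(T_k,\Sone)=\Z_p$. The comparison map is therefore not surjective on components. For a prime $\ell\ne p$, let $G=\Z/\ell$ act trivially on $\cM=\cB G$. Then $\cM^{hG}$ has $\ell$ components, whereas $\Pi\cM\pc$ is contractible.
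\end{example}

\end{document}
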